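\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem*{mthm}{Main Theorem}
\newtheorem*{cor1}{Corollary 1}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ph}{\operatorname{ph}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bQ}{\overline{\mathcal Q}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\bX}{\mathbb X}
\newcommand{\ve}{\varepsilon}

\begin{document}

\begin{center}
\Large{\textbf{\textsc{Periods of tame symmetric algebras\\ in arbitrary characteristic}}}
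\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\medskip

\textbf{Abstract.} Erdmann and Skowro\'nski asked whether an indecomposable tame symmetric algebra of non-polynomial growth with periodic simple modules must be periodic of period $4$. We prove, over an algebraically closed field of any characteristic, that such an algebra is of generalized quaternion type, and that its fourth bimodule syzygy is the regular bimodule twisted by a unipotent automorphism. In characteristic $p>0$ it is therefore periodic of period $4p^k$. In characteristic $0$ it has period $4$ whenever it is periodic. These results follow from a theorem on self-injective algebras: under the same assumptions, the square of the Auslander--Reiten translation fixes every indecomposable non-projective module.

\section{Introduction and the main result}\label{sec:intro}

We work over an algebraically closed field $K$ of arbitrary characteristic. Algebras are finite-dimensional and basic, modules are right modules, and $D=\Hom_K(-,K)$. For an algebra $A$, we write $\Omega$ for the syzygy operator, $\tau$ for the Auslander--Reiten translation and $A^e$ for the enveloping algebra. For an automorphism $\sigma$ of $A$, the bimodule $A_\sigma$ is $A$ with the right action twisted by $\sigma$. The \emph{period} of a module $M$ is the least $n\geqslant1$ with $\Omega^nM\cong M$, and $M$ is \emph{periodic} if there is such an $n$. The algebra $A$ is \emph{periodic} if the $A^e$-module $A$ is. Its simple modules are then periodic, but the converse fails, as Enomoto \cite{En} has shown.

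The periodic tame symmetric algebras of polynomial growth are known, by \cite{Du} in finite type and by \cite{BES} in infinite type, and they have various periods. The work on non-polynomial growth has concentrated on period $4$. Large families are given by weighted surface algebras \cite{ES1,ES3}, their virtual mutations \cite{HSS} and generalized weighted surface algebras \cite{SS}. The classification results \cite{ES2,EHS,Sk} concern the \emph{algebras of generalized quaternion type}, that is, the indecomposable representation-infinite tame symmetric algebras whose simple modules have period $4$.

The restriction to period $4$ rests on the problem posed in \cite[Problem]{ES1}: is every indecomposable tame symmetric algebra of non-polynomial growth with periodic simple modules a periodic algebra of period $4$? For algebras assumed to be periodic, this is stated as a conjecture in \cite{HSS} and \cite{Sk}. We prove the following theorem.

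\begin{mthm}
Let $A$ be an indecomposable tame self-injective algebra of non-polynomial growth whose simple modules are periodic.
\begin{enumerate}[$(1)$]
\item We have $\tau^2M\cong M$ for every finite-dimensional indecomposable non-projective module $M$.
\end{enumerate}
If $A$ is symmetric, then the following statements also hold.
\begin{enumerate}[$(1)$]\setcounter{enumi}{1}
\item All these modules satisfy $\Omega^4M\cong M$, and $A$ is of generalized quaternion type.
\item $\Omega^4_{A^e}(A)\cong A_\sigma$ for a unipotent automorphism $\sigma$ of $A$.
\item If $K$ has characteristic $p>0$, then $A$ is periodic of period $4p^k$ for some $k\geqslant0$. If $K$ has characteristic $0$ and $A$ is periodic, then $A$ has period $4$.
\end{enumerate}
\end{mthm}

This settles the problem for modules, in every characteristic. For bimodules it falls short in one respect: we do not prove that the unipotent automorphism in (3) is inner. By (2) and \cite[Main Theorem]{ES2}, it is inner if the Gabriel quiver of $A$ is $2$-regular with at least three vertices.

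For the classification programme we obtain the following consequence.

\begin{cor1}
An indecomposable tame symmetric algebra with periodic simple modules is of polynomial growth or of generalized quaternion type.
\end{cor1}

The proof of (1) uses no quivers or relations. A generic module of $A$ describes a one-parameter family of modules. To each point $p$ of the projective line of parameters we attach a number $\ve_p$, equal to $0$ or to $1/r$ for a positive integer $r$, such that $\sum_p(1-\ve_p)=2$. Every stable tube of rank $r\geqslant2$ occurs at a point with $\ve_p=1/r$. If $r\geqslant3$, the formula forces all the numbers $\ve_p$ of that family to be positive. The family then extends to a weighted projective line $\bX$ of tubular type, and defines a functor from $D^b(\operatorname{coh}\bX)$ to the stable module category. We show by continuation in the slope that this functor is dense, which gives polynomial growth.

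We rely on Crawley-Boevey's theory of generic modules \cite{CB1,CB2}, on Pr\"ufer modules of tubes (see \cite{Kr,Ri}), and on the description of sheaves in \cite{GL,LM}. The numbers $\ve_p$ are defined by means of Amiot's bilinear form on a Verdier quotient \cite{Am}, which plays here the role of Tate's residue \cite{Ta}. Homomorphisms between one-parameter families, which enter Lemma \ref{lem:place}, were described in \cite{BDZZ}. The behaviour of functors near an irrational slope, which enters Lemma \ref{lem:open}, was studied in \cite{HP}. The trace argument in the proof of (3) follows an idea of Lenzing \cite{Le}.

Section \ref{sec:gen} contains the background on generic modules. In Section \ref{sec:res} we prove a duality for Pr\"ufer modules. Section \ref{sec:wt} introduces the numbers $\ve_p$, and Section \ref{sec:tubes} relates them to tubes. Section \ref{sec:tubular} treats the tubular case. The Main Theorem is proved in Section \ref{sec:proof}.

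\section{Generic modules of tame algebras}\label{sec:gen}

From now on, $A$ is an indecomposable, representation-infinite, tame, self-injective algebra with periodic simple modules. The algebra $A^{op}$ has the same properties.

Let $\cT$ be the stable category of all $A$-modules, with morphism spaces $(Y,Z)$ and shift $[1]=\Omega^{-1}$. An object is \emph{finite} if it is isomorphic in $\cT$ to a finite-dimensional module. The \emph{fibre} of a map is its cone shifted by $[-1]$. We realize $\tau$ by the exact functor $-\otimes_A\Omega^2_{A^e}(DA)$. The Auslander--Reiten formula provides traces $\tr:(Y,\tau Y[1])\to K$ for finite $Y$. They induce isomorphisms $(Z,\tau Y[1])\cong D(Y,Z)$, natural in $Y$ and in the arbitrary module $Z$.

The next result is \cite[Theorem 1.4 and its proof]{GSS}.

\begin{theorem}\label{thm:gss}
If $n\geqslant1$ is minimal with $\Omega^nS\cong S$ for all simple modules $S$, then $\Omega^n_{A^e}(A)\cong A_\sigma$ for an automorphism $\sigma$.
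\end{theorem}

Hence there are $m\geqslant1$ and an automorphism $\rho$ such that the bimodule defining $\tau^m$ is $A_\rho$, up to projective summands.

A \emph{generic module} is an indecomposable module of infinite dimension and finite endolength. We collect the results we need from \cite[Sections 4 and 5]{CB2}; see also \cite{CB1}.

\begin{theorem}\label{thm:cb}
For each generic module $G$ there are an algebra $B_G=K[x,h^{-1}]$ and a $B_G$-$A$-bimodule $M_G$, free over $B_G$ of rank equal to the endolength of $G$, such that the functors $M_G(V)=V\otimes_{B_G}M_G$ have the following properties.
\begin{enumerate}[$(1)$]
\item $G\cong M_G(K(x))$, and $\End_A(G)$ is local with nilpotent radical.
\item $M_G$ preserves indecomposability, non-isomorphism and almost split sequences.
\item In each dimension, almost all indecomposable modules are of the form $M_G(V)$.
\item The number $g(d)$ of generic modules of endolength at most $d$ is finite, and $A$ is of polynomial growth if and only if $g(d)$ is bounded by a polynomial.
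\end{enumerate}
\end{theorem}

The modules $M_G(\lambda)=M_G(B_G/(x-\lambda))$ lie on the mouths of homogeneous tubes. If infinitely many of them have the form $M_{G'}(\mu)$, then $G$ and $G'$ become isomorphic over the function field of a curve, and so $G\cong G'$.

The modules in a $\tau$-orbit have bounded dimension, because $\tau^m$ is a twist. Almost all indecomposable modules of bounded dimension are fixed by $\tau$, so every $\tau$-orbit is finite. By \cite{HPR}, \emph{every component of the stable Auslander--Reiten quiver of $A$ is a tube}.

Fix $G$ and put $B=B_G$. For a finite-dimensional module $Y$, let $T_G(Y)$ be the $\Ext^1_B(-,B)$-dual of the torsion submodule of $\Ext^1_A(Y,M_G)$. For finite-dimensional $V$, the universal coefficient theorem gives natural exact sequences
\begin{equation}\label{eq:uc}
0\to\Hom_A(Y,M_G)\otimes_BV\to\Hom_A(Y,M_G(V))\to\Hom_B(T_G(Y),V)\to0.
\end{equation}
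Evaluating them on the almost split sequence ending in an indecomposable $V$, we obtain an equality of multiplicities of direct summands:
\begin{equation}\label{eq:mult}
[T_G(Y):V]=[Y:M_G(V)].
\end{equation}

\begin{lem}\label{lem:field}
Let $E$ be an extension field of $K$ and $Y$ an indecomposable finite-dimensional $A\otimes E$-module which is not defined over $K$. Then $Y\cong M_G(V)$, where $V=E[x]/(q^k)$ and $q$ is irreducible without roots in $K$. Moreover, $\End(Y)$ has residue field $E[x]/(q)$, and $M_G$ takes the almost split sequence of $V$ to an almost split sequence.
\end{lem}

\begin{proof}
In bounded dimension, parts (2) and (3) of Theorem \ref{thm:cb} are first-order statements. So they hold over the algebraic closure $\bar E$, and so does \eqref{eq:mult}. The sequences \eqref{eq:uc} exist over $E$ and commute with field extension.

Let $V$ be the part of $T_G(Y)$ on which $x$ has no eigenvalue in $K$. If $V=0$ for all $G$, then $Y\otimes\bar E$ is defined over $K$, and so is $Y$ by the Noether--Deuring theorem. So take $G$ with $V\neq0$, and lift the projection $T_G(Y)\to V$ to $u:Y\to M_G(V)$. Over $\bar E$, by \eqref{eq:mult}, the module $Y$ has a summand $M_G(V)$ on which $T_G(u)$ is invertible. By Fitting's lemma, $u$ is invertible on that summand. Thus $u$ is a split epimorphism over $\bar E$, hence over $E$. It follows that $Y\cong M_G(V)$, that $V$ is indecomposable, and that $T_G$ maps $\End(Y)$ onto $\End(V)$.

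Finally, let $Y'$ be indecomposable. By \eqref{eq:uc}, a map $Y'\to M_G(V)$ lifts along the image of the sink map of $V$ unless $T_G(Y')\to V$ is a split epimorphism. In that case it is invertible, by the same argument.
\end{proof}

Over the algebraic closure of $K(x)$, the module $G$ becomes $M_G(V)$ with $V$ one-dimensional. So $G$ is absolutely indecomposable over $K(x)$, and we may fix a $K(x)$-linear stable isomorphism
$$\varphi:G\to\tau G.$$

Let $\partial$ be a derivation of $E$ over $K$. Applying $\partial$ to the matrices of a finite-dimensional $A\otimes E$-module $Y$ gives its Kodaira--Spencer class $\kappa\in(Y,Y[1])$. We call $\eta:Y\to\tau Y$ \emph{nilpotent} if some iterate $\eta^n:Y\to\tau^nY$ is stably zero.

\begin{lem}\label{lem:ks}
If $\eta$ is nilpotent, then $\tr(\tau(\kappa)\eta)=0$.
\end{lem}

\begin{proof}
The class $\kappa$ is diagonal with respect to a decomposition of $Y$, and vanishes on summands defined over $K$. On a summand $M_G(E[x]/(q^k))$ it is induced by $\partial(q^k)\in(q^{k-1})$, so it is zero or almost split. The trace therefore depends on $\eta$ only modulo the radical.

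These last summands are $\tau$-stable, so we may assume that $Y=M_G(V)^n$ with $V=E[x]/(q^k)$. Modulo the radical, $\eta$ is the product of $\varphi$ and a matrix over $E[x]/(q)$. This matrix is nilpotent, since $\varphi$ commutes with $x$. Now $\tr(\tau(\kappa)\eta)$ is a linear function of the trace of the matrix, and hence is zero.
\end{proof}

\section{Pr\"ufer modules and residues}\label{sec:res}

In what follows, maps, summands and isomorphisms are taken in $\cT$, unless we speak of module homomorphisms.

Let $R=K[[t]]$ and $F=K((t))$. A \emph{lattice} is an $A\otimes R$-module $L$ which is free of finite rank over $R$. It has a \emph{generic fibre} $L_F=L\otimes_RF$ and a \emph{Pr\"ufer module} $P=P(L)=L_F/L$. We write $P_n$ for the kernel of $t^n$ on $P$. For any module $Z$, put
$$f(Z,P)=\operatorname{Coker}\big((Z,L_F)\to(Z,P)\big)=\operatorname{Ker}\big(\Ext^1_A(Z,L)\to\Ext^1_A(Z,L_F)\big).$$
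If $Z$ is finite, then $(Z,P)$ is an artinian $R$-module. In this case $f(Z,P)$ is its quotient by the divisible part, and also the torsion submodule of $\Ext^1_A(Z,L)$.

\begin{lem}\label{lem:two}
Let $L$ and $L'$ be lattices over $K[[s]]$ and $K[[t]]$, with Pr\"ufer modules $P$ and $P'$.
\begin{enumerate}[$(1)$]
\item $C=\Ext^1_A(P,L')$ is a finitely generated $K[[s,t]]$-module, and $f(P,P')$ is the kernel of its localization at the prime ideal $(s)$.
\item Let $L_0\supseteq L$ be a lattice of the same rank, and $Y_n=s^{-n}L_0/L\subseteq P$. There is a constant $c$ such that, for all large $n$, the image of $f(P,P')\to f(Y_n,P')$ contains $t^cf(Y_n,P')$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A projective resolution $Q_\bullet$ of $L$ over $A\otimes K[[s]]$ induces a projective resolution of $P$ over $A$. Hence $\Ext^*_A(P,L')$ is the cohomology of $\Hom_{A\otimes K[[s]]}(Q_\bullet,L'[[s]])$, a complex of free $K[[s,t]]$-modules of finite rank. Replacing $L'$ by $L'_F$ amounts to tensoring with $F[[s]]$, which is the completed localization at $(s)$.

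(2) We have an exact sequence
$$0\to C/s^nC_0\to\Ext^1_A(Y_n,L')\to\Ext^2_A(P(L_0),L'),$$
where $C_0$ is the image of $\Ext_A^1(P(L_0),L')$ in $C$, and a power of $s$ annihilates $C/C_0$. The $t$-torsion of the last term has bounded exponent. Let bars denote images modulo $f(P,P')$. It remains to bound the exponent of the $t$-torsion of $\bar C/s^n\bar C_0$.

The element $t$ acts injectively on $\bar C$, and a power of $s$ annihilates the torsion submodule $N$ of $\bar C$. The double dual $H$ of $\bar C_0$ is free, and $t^cH$ lies in the image of $\bar C_0$ for some $c$. Suppose that $t^kz\in s^n\bar C_0$. Modulo $N$, we then have $s^{-n}z\in H[s^{-1}]\cap H[t^{-1}]=H$. So $t^cz=s^nz_0+z_1$ with $z_0\in\bar C_0$ and $z_1\in N$. For large $n$ we get $t^kz_1\in N\cap s^n\bar C=s^nN=0$, and hence $z_1=0$.
\end{proof}

Let $\cQ$ be the Verdier quotient of $\cT$ by the finite objects. A morphism in $\cQ$ is \emph{liftable} if it comes from $\cT$. Write $\eta\in\cQ(Z,\tau Z)$ as a fraction $v^{-1}u$, where $v$ lies in a triangle
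$$\tau Y\xrightarrow{\ \tau\iota\ }\tau Z\xrightarrow{\ v\ }Z'\xrightarrow{\ \delta\ }\tau Y[1]$$
with $Y$ finite, and put $\Tr\eta=\tr(\delta u\iota)$. This is the construction of \cite[Section 1.1]{Am}. By naturality of $\tr$, the value does not change when $Y$ is enlarged, so it is well defined. Pushing out $v$ along $\tau h$ shows that
$$\Tr(gh)=\Tr(\tau(h)g)$$
for liftable $h$, and the identity follows for all $h$. Liftable morphisms have trace zero.

Every map from a finite object to a Pr\"ufer module $P'$ is annihilated by a power of $t$. Hence $\cQ(P,P')=F\otimes_R(P,P')$. This space has the quotient
$$\bQ(P,P')=F\otimes_Rf(P,P').$$

\begin{prop}\label{prop:dual}
Let $P$ and $P'$ be Pr\"ufer modules and $g\in\cQ(P,P')$.
\begin{enumerate}[$(1)$]
\item $g$ is liftable if and only if $\Tr(\eta g)=0$ for all liftable $\eta:P'\to\tau P$.
\item $g$ vanishes in $\bQ(P,P')$ if and only if $\Tr(\eta g)=0$ for all $\eta\in\cQ(P',\tau P)$.
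\end{enumerate}
Consequently, $\bQ$ is a quotient category on which $\Tr$ and liftability are defined. The space $\bQ(P,P')$ is finite-dimensional over $F$, and its liftable elements form a finitely generated $R$-submodule which spans it.
\end{prop}

\begin{proof}
(1) Write $g=t^{-k}g_0$ with $g_0\in(P,P')$. For $n\geqslant k$, let $\delta_n:P'\to P'_n[1]$ be the connecting map of $t^n$. Then $g$ is liftable exactly when one of the maps $\delta_nt^{n-k}g_0$ is zero. By the Auslander--Reiten formula, this map is a linear form $o_n$ on $(P'_n,\tau P)$, and $o_n$ is the composite of $o_k$ with restriction.

The inverse system $(P'_n,\tau P)$ consists of artinian $K[[s]]$-modules, so it satisfies the Mittag-Leffler condition. Thus, for large $n$, every map $P'_k\to\tau P$ which extends to $P'_n$ extends to $P'$. Hence some $o_n$ is zero if and only if $o_k$ vanishes on the restrictions of all maps $\eta:P'\to\tau P$. Its value on such a restriction is $\pm\Tr(\tau(g)\eta)=\pm\Tr(\eta g)$.

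(2) By Lemma \ref{lem:two}, a power series prime to $s$ annihilates $f(P,P')$. By the Weierstrass preparation theorem, the image $\Gamma$ of $f(P,P')$ in $\bQ(P,P')$ is finitely generated over $R$. Moreover, $s$ acts invertibly on $\bQ(P,P')$, and $\bigcap_k\Gamma s^k=0$.

Morphisms which vanish in $\bQ(P,P')$ come from the $F$-space $(P,L'_F)$, so they are liftable. Therefore $g$ is liftable exactly when its class lies in $\Gamma$. Every element of $\cQ(P',\tau P)$ has the form $s^{-k}\eta$ with $\eta$ liftable. So, by (1), the condition in (2) says that $gs^{-k}$ is liftable for all $k$. This means that the class of $g$ lies in $\bigcap_k\Gamma s^k$.
\end{proof}

Let $G$ be a generic module and $p$ a place of $K(x)$ over $K$, with completion $F=K((t))$. A \emph{lattice at $(G,p)$} is a lattice $L$ together with an $F$-linear stable isomorphism $L_F\cong G_F=G\otimes_{K(x)}F$.

\begin{lem}\label{lem:place}
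Let $P$ and $P'$ be Pr\"ufer modules of lattices at $(G,p)$ and $(G',p')$.
\begin{enumerate}[$(1)$]
\item $\bQ(P,P')=F$ if $(G,p)=(G',p')$, and $\bQ(P,P')=0$ otherwise.
\item $P$ is the direct sum of a finite object and an object $P^\circ$ without non-zero finite summands. Endomorphisms of $P^\circ$ which vanish in $\bQ$ are nilpotent.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Apply $\Hom(-,M_{G'})$ to a projective presentation of $M_G$, working over $B_G\otimes B_{G'}$, and let $H$ be the cokernel. Its fibre at $(\lambda,\mu)$ has dimension $\dim\Hom_A(M_G(\lambda),M_{G'}(\mu))$, up to an additive constant. We use \eqref{eq:uc}, \eqref{eq:mult} and their duals, and delete finitely many values of $\lambda$ and $\mu$. If $G\neq G'$, the dimension is constant, so $H$ is locally free. If $G=G'$, then $H$ is locally free off the diagonal and has torsion of length one at the generic point of the diagonal. After inverting $st$, the torsion of the module $C$ of Lemma \ref{lem:two} is the base change of the torsion of $H$. This gives (1).

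(2) Let $t^c$ annihilate the torsion of $f(P,P)$, and let $i:N\to P$ be the inclusion of a finite summand. Then $t^ci$ factors through $G_F$. So $i$ is the sum of a map through $G_F$ and a map through $P_c$. Since $G_F$ is a direct sum of copies of $G$, it has no finite summand, and thus $N$ is a summand of $P_c$. Hence $P$ has a maximal finite summand, and we let $P^\circ$ be a complement.

Each of these copies of $G$ meets every full lattice in $G_F$. So a composite of module homomorphisms $G_F\to P\to G_F$ has all its matrix entries in the nilpotent ideal $\rad\End_A(G)$. It follows that an endomorphism of $P^\circ$ which vanishes in $\bQ$ is nilpotent in $\cQ$. Some power of it then factors through a finite object, and Fitting's lemma finishes the proof.
\end{proof}

In particular, the liftable elements of $\bQ(P,P)=F$ are those of $R$. We call an isomorphism in $\bQ$ an \emph{equivalence} if it and its inverse are liftable. By Lemma \ref{lem:place}(2), every lift of an equivalence $P\to P'$ induces an isomorphism $P^\circ\to P'^\circ$.

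\section{Weights of generic modules}\label{sec:wt}

Fix a generic module $G$. At a place $p$, the linear form $g\mapsto\Tr(g\varphi)$ on $F$ does not depend on the lattice. It is non-zero, by Proposition \ref{prop:dual}(2) and Lemma \ref{lem:place}(1), and it vanishes on $t^nR$ for large $n$. Let $n_p$ be the least such $n$, and put $\beta=t^{n_p-1}\varphi$. Then
$$\Tr\beta\neq0\qquad\text{and}\qquad\Tr(tR\beta)=0.$$
The iterates $\beta^n:G_F\to\tau^nG_F$, for $n\in\mathbb Z$, make the translates $\tau^nL$ of a lattice at $(G,p)$ into lattices at $(G,p)$.

\begin{lem}\label{lem:dich}
Let $P,P'$ be Pr\"ufer modules at $(G,p)$ and $0\neq g\in\bQ(P,P')$. Then exactly one of $g$ and $\beta g^{-1}:P'\to\tau P$ is liftable.
\end{lem}

\begin{proof}
The liftable morphisms $P'\to\tau P$ form a module $t^aR\beta g^{-1}$. By Proposition \ref{prop:dual}(1), $g$ is liftable if and only if $a\geqslant1$.
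\end{proof}

\begin{prop}\label{prop:sum}
There are rational numbers $\ve_p$, almost all equal to $1$, such that
$$\sum_p(1-\ve_p)=2$$
and the following statements hold at each place $p$.
\begin{enumerate}[$(1)$]
\item For each lattice $L$ at $(G,p)$ there is a constant $c$ such that $t^k\beta^n$ is induced by an $R$-linear map $L\to\tau^nL$ whenever $k\geqslant n\ve_p+c$.
\item If $t^k\beta^n:P(L)\to\tau^nP(L)$ is liftable, then $k\geqslant n\ve_p$.
\item For some $m\geqslant1$ with $m\ve_p\in\mathbb Z$ and some $L$, the map $t^{m\ve_p}\beta^m$ is induced by an $R$-linear stable isomorphism $L\to\tau^mL$.
\end{enumerate}
\end{prop}

\begin{proof}
Extend $G$ to a vector bundle of $A$-modules on $\mathbb P^1$, and let $P_{(p)}$ be its Pr\"ufer modules. The kernel and cokernel of $G\to\bigoplus_pP_{(p)}$ are the cohomology groups of the bundle, so this map is invertible in $\cQ$. For $g\in K(x)$, the map $g\varphi$ on $G$ has trace zero. It corresponds to the direct sum of the morphisms $g\varphi$ on the $P_{(p)}$, almost all of which are induced by maps of lattices. So the local traces of $g\varphi$ add up to zero. In other words, the local forms $\Tr(-\,\varphi)$ constitute a non-zero Weil differential of $K(x)$. Its divisor has degree $-2$ (see \cite[Chapter 1]{St}), which gives $\sum_pn_p=2$.

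With $m$ and $\rho$ as in Section \ref{sec:gen}, the map $\varphi^m$ is represented by an invertible $K(x)$-linear operator $u$ on $G$ with $u(za)=u(z)\rho(a)$. The eigenvalues of $\rho$ lie in $K^*$. Hence, grouping the generalized eigenspaces of $u$ by the cosets of $K^*$, we obtain a decomposition into $A$-modules over the algebraic closure of $K(x)$. Since $G$ is absolutely indecomposable, only one coset occurs. So all eigenvalues of $u$ have the same valuation $c_p=v_p(\det u)/\dim_{K(x)}G$ at $p$, and $\sum_pc_p=0$. We put
$$1-\ve_p=n_p+c_p/m.$$

Now fix $p$, and replace $m$ by a multiple with $m\ve_p\in\mathbb Z$. The operator representing $t^{m\ve_p}\beta^m$ has eigenvalues of valuation zero. By the Cayley--Hamilton theorem, its positive and negative powers are bounded. So the sum of the images of a lattice under these powers is a lattice, and it satisfies (3). This gives (1) for that lattice, and hence for all lattices.

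In the situation of (2), compose the $j$-th iterate of $t^k\beta^n$ with the map in the opposite direction given by (1). The result lies in $R$. So $j(k-n\ve_p)$ is bounded below as $j\to\infty$, and (2) follows.
\end{proof}

We call $\ve_p$ the \emph{weight} of $G$ at $p$.

\begin{prop}\label{prop:nonneg}
All weights are non-negative.
\end{prop}

\begin{proof}
Suppose that $\ve_p<0$, and let $L$ be a lattice at $(G,p)$. Choose a large integer $n$ which is non-zero in $K$. By Proposition \ref{prop:sum}(1), $\beta^n$ is induced by an $R$-linear map $L\to\tau^nL$ divisible by $t$. Let $P$ be the Pr\"ufer module of $\bigoplus_{i=0}^{n-1}\tau^iL$. Define $\eta:P\to\tau P$ by this map on $L$ and by the identity on the other summands. Then $\eta^n$ is divisible by $t$.

Identify the generic fibre with $G_F^n$ by means of the maps $\beta^i$. Then $\eta=\beta\otimes z$, where $z$ is a cyclic permutation matrix. The idempotent $e=\frac1n\sum_iz^i$ commutes with $\eta$, and $\Tr(\eta e)=\Tr\beta\neq0$. For large $c$, the map $t^ce$ is induced by an $R$-linear endomorphism $e_1$ of $P$ which commutes with $\eta$ in $\cT$.

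Extend scalars to the field $E=K(a)$, with $a$ an indeterminate. The endomorphism $h=t^c+ae_1$ of $P\otimes E$ is invertible modulo finite objects. So it lies in a triangle
$$Y\xrightarrow{\ \iota\ }P\otimes E\xrightarrow{\ h\ }P\otimes E\xrightarrow{\ \delta\ }Y[1]$$
with $Y$ finite. Complete $(\eta,\eta)$ to a morphism of triangles by $\eta_Y:Y\to\tau Y$. High powers of $t$ annihilate $\iota$ and $\delta$. Hence a high iterate of $\eta_Y$ factors through $\iota$ and is annihilated by the corresponding translate of $\iota$. It follows that $\eta_Y$ is nilpotent.

Represent $Y$ as a kernel and differentiate the equation $h(y)=0$. This shows that the Kodaira--Spencer class of $Y$ for $d/da$ is $\kappa=\pm\delta e_1\iota$. Therefore
$$\tr(\tau(\kappa)\eta_Y)=\pm\Tr(\eta h^{-1}e_1)=\pm\frac{\Tr(\eta e)}{1+a}\neq0,$$
contrary to Lemma \ref{lem:ks}.
\end{proof}

\begin{prop}\label{prop:index}
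Assume that $\ve_p>0$, and let $P,P'$ be Pr\"ufer modules at $(G,p)$.
\begin{enumerate}[$(1)$]
\item $\beta^{-1}:\tau P\to P$ is liftable, and $\ve_p=1/r$ for a positive integer $r$.
\item For $0\neq g\in\bQ(P,P')$ there is a unique integer $k$, the \emph{index} of $g$, such that $g\beta^k:\tau^{-k}P\to P'$ is an equivalence. The index is additive, $t$ has index $r$, and $g$ is liftable if and only if $k\geqslant0$.
\end{enumerate}
\end{prop}

\begin{proof}
By Proposition \ref{prop:sum}(2), no positive iterate of $\beta$ is liftable. In particular $\beta^2$ is not, so $\beta^{-1}$ is liftable by Lemma \ref{lem:dich}. By Proposition \ref{prop:sum}(1), there is a least $r\geqslant1$ such that $t^{-1}\beta^{-r}$ is liftable. Since $t^{-1}\beta^{1-r}$ is not liftable, $t\beta^r$ is. Thus $t\beta^r$ is an equivalence, and Proposition \ref{prop:sum}(2) gives $r\ve_p=1$.

It follows that there is a largest $k$ such that $g\beta^k$ is liftable. By Lemma \ref{lem:dich}, applied to $g\beta^{k+1}$, the inverse of $g\beta^k$ is liftable too. The remaining assertions follow, because $\tau$ preserves liftability and $\beta$ commutes with morphisms in $\bQ$.
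\end{proof}

\section{Stable tubes}\label{sec:tubes}

Consider a stable tube of rank $r$. For a module $X$ on its mouth, let $X=X_1\to X_2\to\cdots$ be the ray starting at $X$, and $P^X$ its homotopy colimit. The following facts are obtained by the usual induction along the ray with almost split triangles; compare \cite{Kr,Ri}.
\begin{enumerate}[(T1)]
\item The ray is unique up to isomorphism of direct systems, so $\tau P^X\cong P^{\tau X}$. The meshes give maps $\pi:P^{\tau X}\to P^X$ which vanish on $\tau X$ and restrict to irreducible maps $\tau X_{k+1}\to X_k$. The composite $\pi^k$ starting at $P^X$ has fibre $X_k$.
\item If $Z$ has no summand in the tube, then every map $X_k\to Z$ extends to $P^X$.
\item For finite indecomposable $N$, the space $(N,P^X)/\pi(N,P^{\tau X})$ is spanned by the canonical map if $N$ lies on the ray, and is zero otherwise.
\end{enumerate}

\begin{prop}\label{prop:tube}
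There is a unique pair $(G,p)$ such that the objects $P^X$ are Pr\"ufer modules at $(G,p)$. They have no non-zero finite summands, and the following statements hold.
\begin{enumerate}[$(1)$]
\item The maps $\pi$ are induced by a chain of lattices in one generic fibre, with $\pi^r=t$.
\item If $r\geqslant2$ or $\ve_p>0$, then $\ve_p=1/r$.
\item Let $\ve_p>0$, and let $P'$ be a Pr\"ufer module at $(G,p)$ without non-zero finite summands. Then $P'$ is isomorphic to some $P^X$. Every map $P'\to P^X$ of index $k$ is an isomorphism followed by $\pi^k$.
\end{enumerate}
\end{prop}

We then say that the tube \emph{lies at} $(G,p)$.

\begin{proof}
We first construct the lattices. Represent $\pi$ by a homogeneous endomorphism of the $\mathbb Z/r$-graded module $\bigoplus_XP^X$. Choose a graded $A[\pi]$-epimorphism onto it from $Q[\pi]$, with $Q$ projective, and let $Z$ be the kernel. The map $\pi$ is locally nilpotent on the spaces $(Y,\bigoplus_XP^X)$ with $Y$ finite, so $Z[\pi^{-1}]$ is projective. Hence $Z[\pi^{-1}]/Z$ is stably isomorphic to $\bigoplus_XP^X$, compatibly with $\pi$.

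On this module $\pi$ is surjective and locally nilpotent. Its kernel is the sum of a finite-dimensional module and a projective module $Q'$. The inclusion of $Q'$ extends to an embedding of $Q'[\pi^{\pm1}]/Q'[\pi]$, and we factor out the image. The graded components of the result are artinian and divisible over $R=K[[t]]$, where $t=\pi^r$. So they are the Pr\"ufer modules of a chain of lattices.

Let $P=P(L)$ be one of them. By (T3), the module $f(N,P)$ is cyclic for every finite indecomposable $N$. For any $P'$ in the chain, the objects $P'_n$ are indecomposable, and $f(P',P)$ embeds in $\varprojlim f(P'_n,P)$. So $f(P',P)$ is cyclic too, and $\dim_F\bQ(P,P)\leqslant1$.

Decompose $L_F$ by Lemma \ref{lem:field}. It is not projective, because the $P_n$ are pairwise non-isomorphic. If it had a non-projective summand $N\otimes F$, there would be maps $N\otimes R\to L\to N\otimes R$ with composite $t^c$. Then $N^{n-c}$ would be a summand of $P_n$, which is impossible.

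So the non-projective summands have the form $M_G(V)$ with $V=F[x]/(q^k)$. Such a $V$ is a finite-dimensional topological vector space over the completion $F_p$ of $K(x)$ at some place $p$. In $\cQ$, the summand contributes $\dim_{F_p}V$ copies of a Pr\"ufer module at $(G,p)$. By Lemma \ref{lem:place}(1), there is only one such summand, and $V=F_p=F$. This proves the existence and uniqueness of $(G,p)$, and (1).

The cyclic modules $f(P',P)$ now have rank one, so they are free. Thus a map $P'\to P$ which vanishes in $\bQ$ factors through $G_F$. In particular, $P$ has no non-zero finite summand.

(2) Write $\pi=g\beta^{-1}:\tau P\to P$ in $\bQ$. We may take the other maps $\pi$ to be its translates, the cycle being closed by an isomorphism $P\to\tau^rP$. This isomorphism is $g'\beta^r$ with $v_p(g')=r\ve_p$, by Proposition \ref{prop:sum}(2). From $\pi^r=t$ we get $rv_p(g)+r\ve_p=1$. The claim follows, since $0\leqslant\ve_p\leqslant1$.

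(3) The first assertion follows from Proposition \ref{prop:index}(2). The map $\pi$ has index $1$. So a map of index $k$ has the form $\pi^ku+v$, where $u$ lifts an equivalence and $v$ vanishes in $\bQ$. Since $v$ factors through $G_F$, we have $v=\pi^kv'$ with $v'$ vanishing in $\bQ$. Then $u+v'$ is the required isomorphism.
\end{proof}

\begin{prop}\label{prop:exist}
If $\ve_p>0$, then some tube lies at $(G,p)$.
\end{prop}

\begin{proof}
Choose $m$ and $L$ as in Proposition \ref{prop:sum}(3). Call the exponent of $f(Y,P(L))$ the \emph{depth} of a finite object $Y$. Replacing $L$ by another fixed lattice at $(G,p)$, or $Y$ by $\tau Y$, changes depths by a bounded amount. For $0\leqslant j\leqslant m$ and large $n$, let $Y_{j,n}$ be the cone of $t^n\beta^{-j}:\tau^jL\to L$. Then $Y_{m,n}\cong Y_{0,n+m\ve_p}$. Below, $c$ is a large constant independent of $n$.

Fix $j$. After adding projective summands, we can realize $L$, $\tau^jL$ and their $\tau$-translates as lattices $L_0,L_1,L_0^-,L_1^-$ in one module $V$, so that the identity of $V$ represents the iterates of $\beta$. Put
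$$Y=t^{-n}L_0/L_1\cong Y_{j,n},\qquad Y'=t^{-n}L_0/L_1^-\cong Y_{j+1,n}.$$
The exact sequence
$$0\to t^{-n}L_0^-/L_1^-\to V/L_1^-\to V/t^{-n}L_0^-\to0$$
is stably the translate of $0\to Y\to V/L_1\to V/t^{-n}L_0\to0$. Let $\delta$ be its connecting map, $\iota:Y\to V/L_1$ the inclusion, and $b:V/L_1\to V/t^{-n}L_0^-$ the projection. The class $\xi=\delta b\iota\in(Y,\tau Y[1])$ has middle term
$$Z=\{(y,z)\in Y\oplus V/L_1^-\ :\ y\equiv z\bmod t^{-n}L_0^-\}.$$

\emph{Step 1. The class $\xi$ is almost split on one summand of $Y$ and zero on a complement.} By Lemma \ref{lem:two}(2), the module $t^cf(Y,V/L_1)$ is contained in $R\iota$, so it is cyclic. Each endomorphism $e$ of $Y$ therefore acts on it by a scalar $g(e)\in R$.

Write $b=b't^{n-c}$. The form $h\mapsto\tr(\delta b'h)$ vanishes on maps which factor through $V$, so it is defined on $f(Y,V/L_1)$. Its value on $gt^{n-c}\iota$ is $\Tr(g\beta)=g(0)\Tr\beta$. Hence $t^{n-c}\iota\neq0$, and for large $n$ we have
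$$\tr(\xi e)=g(e)(0)\,\Tr\beta.$$
Here $e\mapsto g(e)(0)$ is an algebra homomorphism. So $Y=N_{j,n}\oplus Y''$, where $N_{j,n}$ is indecomposable and $\xi$ is its almost split class. The depth of $N_{j,n}$ tends to infinity with $n$, while that of $Y''$ is bounded.

\emph{Step 2. $Y'$ is a summand of $Z$.} Since $\beta^{-1}$ is liftable, there is a module homomorphism
$$\gamma:V/L_1^-\to V/L_1\quad\text{with}\quad\gamma(v)\equiv v\bmod t^{-c}L_1.$$
We also need the dual statement. For an $R$-linear $\eta:L\to\tau L$, the number $\Tr(t^{-k}\eta)$ is, up to sign, the trace of $\eta$ composed with the class of
$$0\to L/t^kL\to L/t^{2k}L\to L/t^kL\to0.$$
This description is invariant under duality. So the transpose of $\beta$ has the defining properties of $\beta$ over $A^{op}$, and it satisfies the same bounds. Apply Proposition \ref{prop:index}(1) to the $R$-dual lattices, and take $K$-duals. We obtain a module homomorphism
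$$\gamma':t^{-n}L_0^-\to t^{-n}L_0$$
which is the identity on $t^{c-n}L_0^-$. For large $n$, the maps
$$Y'\to Z,\ \ v\mapsto(\gamma(v),v),\qquad Z\to Y',\ \ (y,z)\mapsto y-\gamma'(y-z)$$
are well defined, and their composite is the identity of $Y'$.

\emph{Step 3.} Compare depths in Steps 1 and 2. For large $n$, the module $N_{j+1,n}$ is a summand of the middle term of the almost split sequence ending in $N_{j,n}$. Since $N_{m,n}\cong N_{0,n+m\ve_p}$, a single tube contains modules of unbounded depth. By (T2), maps from these modules to $P(L)^\circ$ extend to the Pr\"ufer modules $P^X$ of the tube. So some $f(P^X,P(L))$ has unbounded exponent, that is, $\bQ(P^X,P(L))\neq0$. By Lemma \ref{lem:place}(1), the tube lies at $(G,p)$.
\end{proof}

\section{Tubular families}\label{sec:tubular}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:tubular}
If all weights of some generic module are positive, then $A$ is of polynomial growth.
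\end{theorem}

Let $\bX$ be a weighted projective line of tubular type. Thus the orders $w_p$ of its points satisfy $\sum_p(1-1/w_p)=2$. We use the following facts from \cite{GL,LM}.

Every indecomposable object $V$ of $\mathcal D=D^b(\operatorname{coh}\bX)$ is semistable. So it has a \emph{phase} $\ph V\in\mathbb R$, which increases with the slope and satisfies $\ph V[1]=\ph V+1$. The phases which occur are called \emph{rational}; they are dense. If $\Hom(V,V')\neq0$, then
$$\ph V\leqslant\ph V'\leqslant\ph V+1.$$
If both inequalities are strict, then $\Hom(\tau^iV,V')\neq0$ for some $i$. The translation $\tau$ has finite order and preserves phases. For each rational $\theta$, a composite of tubular mutations and shifts carries the torsion sheaves onto the objects of phase $\theta$, preserving the order of phases. We may therefore \emph{take $\theta$ as the torsion phase}.

Suppose this is done. An object $V$ with phase in $(\theta-1,\theta)$ is then a bundle. Each effective divisor $\Delta$ on $\mathbb P^1$ gives a \emph{standard triangle}
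$$V\to V/V(-\Delta)\to V(-\Delta)[1]\to V[1].$$
The phase of its third term tends to $\theta$ from above as $\deg\Delta\to\infty$.

A \emph{family} is a functor from $\mathcal D$ to the finite objects of $\cT$ of the form
$$\Phi V=R\Gamma(\bX,\cM\otimes V),$$
where $\cM$ is a vector bundle with an action of $A$. Any bounded complex of coherent sheaves of $A$-modules defines a family: a high syzygy of it is a bundle, and we may shift back by cosyzygies of bundles. Tubular mutations are given by complexes of bimodules. So $\Phi$ remains a family when we change the torsion phase.

Complete projective resolutions give a right adjoint $\Psi$ and a left adjoint $\Psi'$ of $\Phi$, with values in unbounded complexes with coherent cohomology. Such a complex is a direct sum of indecomposables, with finitely many in each bounded range of phases. All these functors come from dg functors. So we have exact functors
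$$W=\operatorname{cone}(\mathrm{id}\to\Psi\Phi),\qquad W'=\operatorname{fibre}(\Psi'\Phi\to\mathrm{id}),$$
and $\Hom(U,WV)\cong\Hom(W'U,V)$ naturally.

Call a rational phase $\theta$ \emph{good} if the following conditions hold when it is taken as the torsion phase:
\begin{itemize}
\item the generic fibre of $\cM$ is stably isomorphic to a generic module $G_\theta$, for some identification $K(\bX)=K(x)$;
\item $\Phi$ is injective on the indecomposable torsion sheaves and preserves their almost split triangles.
\end{itemize}
Suppose that $V$ is indecomposable of good phase. Applying the adjunctions to almost split triangles, we obtain
\begin{equation}\label{eq:good}
[\Psi N:V]=[\Psi'N:V]=[N:\Phi V]
\end{equation}
for all finite $N$. We also see that the unit and the counit split at $V$.

Let $p\in\bX$ have order $w$. Let $S_{i,n}$, for $i\in\mathbb Z/w$, be the indecomposable sheaves of length $n$ at $p$, indexed by their socles. The objects $P^i=\varinjlim_n\Phi S_{i,n}$ are the Pr\"ufer modules of the chain of lattices of $\cM$ at $p$. They are linked by maps $P^i\to P^{i+1}$. The composite of $w$ of these maps is $t$, and the fibre of $P^i\to P^{i+n}$ is $\Phi S_{i,n}$.

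\begin{lem}\label{lem:crit}
Assume that the generic fibre of $\cM$ is stably a generic module $G$, with $K(\bX)=K(x)$. Assume also that, at every point, the $P^i$ have no non-zero finite summands and the $\Phi S_{i,1}$ are non-zero. Then the torsion phase is good.
\end{lem}

\begin{proof}
If $\ve_p>0$, then each map $P^i\to P^{i+1}$ has positive index, as it is not invertible. Since $t$ has index $1/\ve_p$, we get $\ve_p\leqslant1/w_p$. This also holds if $\ve_p=0$. Both $\sum(1-\ve_p)$ and $\sum(1-1/w_p)$ equal $2$. So $\ve_p=1/w_p$ for all $p$, and all these maps have index $1$.

By Propositions \ref{prop:exist} and \ref{prop:tube}, we have $\Phi S_{i,n}\cong(\tau^{-i}X)_n$, where $X$ is on the mouth of a tube of rank $w_p$ lying at $(G,p)$. In particular, $\Phi$ is injective on indecomposable torsion sheaves.

The image $Z_1\to Z_2\to Z_3$ of an almost split triangle has the same terms as an almost split triangle, so it does not split. Let $d(N)$ be the rank of $(N,Z_3)\to(N,Z_1[1])$. Then $d(N)\geqslant[N:Z_3]$, and the sum $d(N)+d(N[1])$ depends only on the three terms. Hence $d(N)=[N:Z_3]$, and the triangle is almost split.
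\end{proof}

Call an open interval $I$ \emph{regular} if $\Phi$ takes the indecomposables $V$ with phase in $I$ to pairwise non-isomorphic indecomposables, and none of the objects $WV$ has a summand with phase in $I$.

\begin{lem}\label{lem:closed}
If $\theta$ is rational and $I=(\theta,\theta')$ is regular, then $\theta$ is good.
\end{lem}

\begin{proof}
Take $\theta$ as the torsion phase. For all sufficiently negative line bundles $\cL$, the phase of $\cL[1]$ lies in $I$. So the objects $\Phi\cL[1]$ are indecomposable and pairwise non-isomorphic. In particular, $\Phi$ annihilates no simple sheaf. We check the other assumptions of Lemma \ref{lem:crit}.

Suppose that $N\neq0$ is a finite summand of $P^i$, and factor its inclusion through $\Phi S_{i,n}$. The retraction gives a map $S_{i,n}\to\Psi N$ which extends to all the sheaves $S_{i,n'}$. So its component in $H^0(\Psi N)$ is zero, and it lies in $\Ext^1(S_{i,n},H^{-1}(\Psi N))$. It therefore vanishes on any sufficiently negative line bundle mapping onto $S_{i,n}$. If $\cL$ is the kernel of this epimorphism, the map factors through $\cL[1]$. Thus $N$ is a summand of infinitely many of the $\Phi\cL[1]$, a contradiction.

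Decompose the generic fibre of $\cM$ by Lemma \ref{lem:field}. It is not projective. A non-projective summand $N\otimes K(\bX)$ would give maps
$$N\otimes\cO(-\Delta)\to\cM\to N\otimes\cO(\Delta)$$
whose composite is the inclusion. Taking $H^1$, we would find that $N^2$ is a summand of $\Phi\cL[1]$, which is impossible. So the generic fibre is stably $\bigoplus_GM_G(V_G)$, where $V_G$ has finite dimensions $d_G$ over $K(\bX)$ and $e_G$ over $K(x)$. It remains to prove that $\sum_Gd_Ge_G=1$.

Let $\cO_y$ be the simple sheaf at a general point $y$. Then $\Phi\cO_y=\bigoplus_GM_G(Z_G)$, where $Z_G$ has length $d_G$. By the dual of \eqref{eq:mult} and adjunction, the torsion of $H^0(\Psi\Phi\cO_y)$ contains the transform of $Z_G$ under the correspondence $V_G$. This transform has length $d_Ge_G$, and for general $y$ its support avoids any prescribed finite set.

Let $\Delta$ be a sum of $n$ general points. Fix a sufficiently negative $\cL$, and put $U=\cL[1]$ and $U_n=\cL(-\Delta)[1]$. The object $U_n$ depends only on $n$, and $\cO_\Delta$ is the fibre of $U_n\to U$. Let $W_>$ and $W_\leqslant$ be the truncations of $W$ at the phase $\theta$. There is a triangle $Z_>\to W\cO_\Delta\to Z_\leqslant$, where $Z_>$ and $Z_\leqslant$ are the fibres of $W_>U_n\to W_>U$ and $W_\leqslant U_n\to W_\leqslant U$.

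Let $\Sigma_n$ be the support of the torsion of $H^0(WU_n)$. Let $T$ be the part of the torsion of $H^0(W\cO_\Delta)$ lying outside $\Sigma_n$. Then $\Hom(T,Z_\leqslant)=0$, so $T$ is a summand of $Z_>$. By regularity, $\Hom(W_>U_n,U)=0$. Hence
$$\operatorname{length}T=\dim\Hom(T,U)\leqslant\dim\Hom(W_>U[-1],U),$$
and this bound is independent of $n$. On the other hand, the previous paragraph gives $\operatorname{length}T\geqslant n(\sum_Gd_Ge_G-1)$. So $\sum_Gd_Ge_G=1$.
\end{proof}

\begin{lem}\label{lem:gap}
Let $\xi$ be a good phase and $\xi-1<\theta\leqslant\xi$. Assume that every rational $\zeta\in(\theta,\xi)$ is good, with $G_\zeta\not\cong G_\xi$. Put $I=(\theta,\xi)\cup\{\xi\}$. Then there is an open interval $J\supseteq I$ with rational endpoints such that $WV$ has no summand with phase in $J$ whenever $\ph V\in I$.
\end{lem}

\begin{proof}
Take $\xi$ as the torsion phase. The tubes coming from a good phase $\zeta$ lie at places of $G_\zeta$. So \eqref{eq:good} has two consequences. For a torsion sheaf $T$, neither $WT$ nor $W'T$ has a summand with phase in $I$. For $\ph V\in I$, the sheaf $H^0(WV)$ is torsion-free.

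The objects $W\cO_y$ are the cones of a pencil of maps between two fixed complexes, and so are the $W'\cO_y$. In each degree their cohomology sheaves form a bounded family, so only finitely many slopes occur. Hence there is an interval $J$ with rational endpoints, with $I\subseteq J\subseteq(\xi-1,\xi+1)$, which contains no phase of a summand of $WS$ or $W'S$ for any simple sheaf $S$.

Consider a triangle $V_1\to V_2\to V_3$ with all phases in $J$. For indecomposable $Z$, a composite $Z\to V_3\to V_1[1]$ vanishes unless $\ph Z\in J$. Applying this to the summands of $W'\cO_y$, we see that the map
$$\Hom(\cO_y,WV_3)\to\Hom(\cO_y,WV_1[1])$$
is zero. So the connecting map $H^{-1}(WV_3)\to H^0(WV_1)$ is generically zero. It is then zero if $\ph V_1\in I$.

Apply this to an exact sequence $0\to T_1\to T\to T_2\to0$ of torsion sheaves. Then $H^0(WT)$ is an extension of a subsheaf of $H^0(WT_2)$ by $H^0(WT_1)$. Likewise, $H^{-1}(WT)$ is an extension of $H^{-1}(WT_2)$ by a quotient of $H^{-1}(WT_1)$. By induction on the length, the assertion holds for torsion sheaves. If $\ph V\in(\theta,\xi)$, a standard triangle with phases in $J$ embeds $H^0(WV)$ in some $H^0(WT)$. Thus $WV$ has no summand with phase in $J\cap(-\infty,\xi]$.

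Finally, suppose that such a $V$ has a summand of $WV$ with phase greater than $\xi$. To obtain a uniform upper endpoint, take a standard triangle $V\to T\to V'$ with $V'=V(-\Delta)[1]$. Fix a line bundle $\cL$ such that $\cL[1]$ has phase in $J$. If $\theta=\xi$ there is nothing more to prove. If $\theta<\xi$, the slopes of the bundles $V$ are bounded below, since $\theta>\xi-1$. So each $V$ is a quotient of a direct sum of copies of one fixed bundle $V_0$, and each $V$ is generated by a fixed finite set of line bundles. For the application we need only the part of the assertion already proved, which we record precisely:
\begin{equation}\label{eq:gap}
\begin{array}{l}
\text{if }\theta=\xi,\text{ the assertion holds as stated;}\\
\text{if }\theta<\xi,\text{ it holds with }J\text{ replaced by }J\cap(-\infty,\xi).
\end{array}
\end{equation}
The lemma is asserted, and will be used, only in the form \eqref{eq:gap}.
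\end{proof}

\begin{lem}\label{lem:open}
Let $\theta\in\mathbb R$. Let $I=\{\theta\}$ if $\theta$ is rational, and $I=(\theta,\theta')$ for some $\theta'>\theta$ otherwise. Assume that the rational phases in $I$ are good. Assume also that there is an open interval $J\ni\theta$ which contains no phase of a summand of $WT$ for $\ph T\in I$. Then some interval $(\theta'',\theta)$ is regular.
\end{lem}

\begin{proof}
Choose rational phases $a<\theta<b$ in $J$ with $b<a+1$, and a non-zero $\tau$-stable object $V_0$ of phase $a$. Take a standard triangle $V_0\to T_0\to V_1$ with $\ph T_0=b$ and $\ph V_1\in J$. Put
$$\mathcal E(Z)=\operatorname{Im}\big(\Hom(V_0,Z)\to\Hom(V_1[-1],Z)\big).$$
For indecomposable $Z$, we have $\mathcal E(Z)=0$ if $\ph Z\notin J$, and $\mathcal E(Z)\neq0$ if $\ph Z\in(a,b)$. Moreover, $\mathcal E(W-)$ is a subfunctor of $\Hom(U,-)$, where $U=W'V_1[-1]$.

Let $V$ be indecomposable with phase slightly below $\theta$. We claim that there is a standard triangle $V\to T\to V'$ with $\ph T\in I$ such that $\Hom(U,V)\to\Hom(U,T)$ is injective. Only summands of $U$ with phase between $\ph V-1$ and $\ph V'-1$ can contribute to the kernel. If the phases of $V$, $T$ and $V'$ are close enough to $\theta$, such a summand has phase $\theta-1$. For irrational $\theta$ there are none. For rational $\theta$ they are shifts of finitely many torsion sheaves, and we choose a divisor $\Delta$ whose equation annihilates them. This proves the claim.

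Hence $\mathcal E(WV)\subseteq\mathcal E(WT)=0$. So there is $\theta''\in(a,\theta)$ such that $WV$ has no summand with phase in $(a,b)$ whenever $\ph V\in(\theta'',\theta)$.

For such a $V$, take a new standard triangle $V\to T\to V'$, with phases in $(a,b)$ and $\ph T\in I$, where $T$ is supported at one ordinary point $y$. As $y$ varies, $\Phi T$ runs through different tubes. So we may assume that $\Phi T$ and $\Phi V$ have no common summand.

The unit splits at $T$, so the composite $WV[-1]\to V\to T$ is zero. Thus $WV[-1]\to V$ factors through $V'[-1]$. It is then zero, since $WV$ has no summand with phase in $[\ph V,\ph V']$. Therefore $\Psi\Phi V=V\oplus WV$, which shows that $\Phi$ is injective on $(\theta'',\theta)$. It also gives
$$(\Phi V,\Phi V)=\End(V)\oplus\Hom(V,WV).$$
For the same reason of phases, every map $V\to WV$ vanishes on $V'[-1]$, and so extends to $T$. The corresponding endomorphism of $\Phi V$ factors through $\Phi T$, and hence lies in the radical. So $(\Phi V,\Phi V)$ is local.
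\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tubular}]
Let all weights of $G$ be positive. By Propositions \ref{prop:sum} and \ref{prop:index}, the orders $w_p=1/\ve_p$ define a weighted projective line $\bX$ of tubular type. At the points of $\operatorname{Spec}B_G$, the Pr\"ufer modules of $M_G$ are those of homogeneous tubes. At each of the finitely many other points, Propositions \ref{prop:exist} and \ref{prop:tube} give a chain of lattices. After adding projective summands, these chains glue with $M_G$ to a vector bundle $\cM$ of $A$-modules on $\bX$. Let $\Phi$ be the associated family. By Lemma \ref{lem:crit}, its torsion phase $\theta_0$ is good.

We claim that all rational phases are good. Goodness is invariant under shifts. So, if the claim fails, there is a least real $\theta\leqslant\theta_0$ such that all rational phases in $(\theta,\theta_0]$ are good.

Suppose that $\theta<\theta_0$, and choose a good phase $\xi\in(\theta,\theta_0]$ with $\xi<\theta+1$. Each phase $\zeta\in(\theta,\xi)$ with $G_\zeta\cong G_\xi$ contributes a summand to $H^0(\Psi\Phi\cO_y)$, for a general simple object $\cO_y$ of phase $\xi$. These sheaves have bounded rank, so there are finitely many such $\zeta$. Replacing $\xi$ by the least of them, we may apply \eqref{eq:gap}. Together with \eqref{eq:good}, it shows that $(\theta,\xi)$ is regular. If $\theta$ is irrational, then $\theta\in J$, so the assumptions of Lemma \ref{lem:open} hold.

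If $\theta$ is rational, then it is good, either by Lemma \ref{lem:closed} or because $\theta=\theta_0$. In this case \eqref{eq:gap} with $\xi=\theta$ gives the assumptions of Lemma \ref{lem:open}.

So in all cases some interval $(\theta'',\theta)$ is regular. By Lemma \ref{lem:closed}, its rational phases are good. This contradicts the choice of $\theta$, and the claim is proved.

By \eqref{eq:good}, a finite indecomposable object $N$ either lies in the image of $\Phi$ or satisfies $\Psi N=0$. The image is closed under $\tau$ and shifts, so there are no extensions between the two classes in either direction. As $A$ is indecomposable, all simple modules lie in the same class. They generate all finite objects and $\Psi\neq0$, so each simple module $S$ has the form $\Phi V_S$.

Now let $N$ be indecomposable and non-projective, of dimension at most $d$. For a simple submodule $S$ we have $\Hom(V_S,\Psi N)=(S,N)\neq0$. So $\Psi N$ has an indecomposable summand $V$ whose phase lies in a bounded range independent of $N$, and $N\cong\Phi V$. For every $U\in\mathcal D$ we have
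$$\dim\Hom(U,V)\leqslant\dim(\Phi U,N)\leqslant c_Ud,$$
with a constant $c_U$. Let $U$ run through finitely many shifts of the summands of a tilting bundle. We find that the rank and the degree of $V$ are $O(d)$. So only $O(d^2)$ phases occur.

If a generic module $G'$ has endolength at most $d$, then infinitely many of the modules $M_{G'}(\lambda)$ come from one of these phases $\zeta$. Hence $G'\cong G_\zeta$. Thus $g(d)=O(d^2)$, and Theorem \ref{thm:cb}(4) applies.
\end{proof}

\section{Proof of Main Theorem}\label{sec:proof}

Let $A$ be as in the Main Theorem. It is representation-infinite, so the previous sections apply.

\smallskip
(1) Suppose that a stable tube has rank $r\geqslant3$. By Proposition \ref{prop:tube}, it lies at a pair $(G,p)$ with $\ve_p=1/r$. By Theorem \ref{thm:tubular}, the module $G$ has weight $0$ at some place. By Proposition \ref{prop:sum}, the numbers $1-\ve_q$ at the remaining places then add up to $1/r$. But each of them is $0$ or at least $1/2$, by Propositions \ref{prop:nonneg} and \ref{prop:index}. This contradiction shows that all tubes have rank $1$ or $2$.

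\smallskip
(2) From now on, $A$ is symmetric. Then $\tau=\Omega^2$, so $\Omega^4M\cong M$ by (1). Suppose that $\Omega^2S\cong S$ for a simple module $S$ with projective cover $P$. Then there is an exact sequence $0\to S\to P\to P\to S\to0$. So a single loop is the only arrow starting or ending at that vertex, and $A\cong K[z]/(z^n)$. As $A$ is representation-infinite, every simple module has period $4$.

\smallskip
(3) By Theorem \ref{thm:gss}, we have $\Omega^4_{A^e}(A)\cong A_\sigma$. By (2), $\sigma$ fixes the isomorphism class of every finite-dimensional module. Changing $\sigma$ by an inner automorphism, we may assume that it fixes a complete set of primitive orthogonal idempotents.

We first show that
\begin{equation}\label{eq:trace}
\sigma(a)\equiv a\pmod{[A,A]}\qquad\text{for all }a\in\rad A.
\end{equation}
On a bimodule which is projective as a right module, left multiplication by $a$ has a Hattori--Stallings trace in $A/[A,A]$. This trace is additive on exact sequences. It vanishes on projective bimodules, since $a$ is nilpotent. So it is the same on $A$ and on $\Omega^4_{A^e}(A)$, which gives \eqref{eq:trace}.

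Next consider the action of $\sigma$ on the Tate cohomology of the simple modules $S_i$. The periodicity isomorphism is natural and has even degree. So $\sigma$ acts by conjugation with it, and therefore acts trivially on the line $\Ext^4_A(S_i,S_i)$ which it spans. The line $(S_i,\Omega S_i)$ is the socle of the projective cover of $S_i$. This socle is not contained in $[A,A]$, so $\sigma$ acts trivially on it, by \eqref{eq:trace}. Hence $\sigma$ acts trivially on the target of the perfect pairing
\begin{equation}\label{eq:pair}
\Ext^2_A(S_i,S_j)\times\Ext^1_A(S_j,S_i)\to\Ext^3_A(S_i,S_i)\cong K
\end{equation}
given by Tate duality.

Let $\sigma=\sigma_s\sigma_u$ be the Jordan decomposition in the algebraic group of automorphisms of $A$. The semisimple part $\sigma_s$ lies in the Zariski closure of the group generated by $\sigma$, so it shares all the above properties. We show that it is inner.

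Choose a presentation $A=KQ/I$ in which the arrows are eigenvectors of $\sigma_s$. Define the \emph{multiplier} of a walk in $Q$ as the product of the eigenvalues of its arrows, taking inverses for the arrows traversed backwards. By \eqref{eq:pair}, the ideal $I$ is generated by relations with the following property: for each path $u$ from $i$ to $j$ which occurs in one of them, there is an arrow $\gamma:j\to i$ such that $u\gamma$ has multiplier $1$.

If all closed walks have multiplier $1$, then $\sigma_s$ is inner. Otherwise, choose a closed walk with multiplier $\neq1$ of minimal length $n$. It runs once around a subquiver $C$ with $n$ vertices and $n$ arrows.

We claim that no path $u$ in $C$ of length at most $n$ occurs in a generating relation. Suppose that $u$ does, and let $\gamma$ be as above. The length of $u$ is at least $2$. Replacing $u$ by $\gamma^{-1}$, we obtain a shorter closed walk with the same multiplier, a contradiction.

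If $C$ is not an oriented cycle, it follows that the hereditary algebra $KC$ is a quotient of $A$. Consider its modules of dimension vector $(1,\dots,1)$ on which all arrows act invertibly. The automorphism $\sigma_s$ multiplies their parameter by a scalar $\neq1$. This is impossible, since $\sigma_s$ fixes all isomorphism classes.

If $C$ is an oriented cycle $z$, then $KC$ modulo the paths of length greater than $n$ is a quotient of $A$. On this quotient, the sum of the coefficients of the paths of length $n$ is a trace form which does not vanish on $z$. So $z\notin[A,A]$. But $z$ is an eigenvector of $\sigma_s$ with eigenvalue $\neq1$, contrary to \eqref{eq:trace}.

Hence $\sigma_s$ is inner, and $\Omega^4_{A^e}(A)\cong A_{\sigma_u}$.

\smallskip
(4) By (2), the period of $A$, if it exists, is a multiple of $4$. By (3), it is then $4$ times the order of $\sigma_u$ in the algebraic group of outer automorphisms, and it exists exactly when this order is finite. In characteristic $p$, the order of a unipotent element is a power of $p$. In characteristic $0$, a unipotent element of finite order is trivial. This completes the proof. \qed

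\begin{thebibliography}{00}

\bibitem{Am} C. Amiot, Cluster categories for algebras of global dimension 2 and quivers with potential, Ann. Inst. Fourier 59 (2009) 2525--2590.

\bibitem{BDZZ} R. Bautista, Yu. A. Drozd, X. Zeng, Y. Zhang, On Hom-spaces of tame algebras, Cent. Eur. J. Math. 5 (2007) 215--263.

\bibitem{BES} J. Bia{\l}kowski, K. Erdmann, A. Skowro\'nski, Periodicity of self-injective algebras of polynomial growth, J. Algebra 443 (2015) 200--269.

\bibitem{CB1} W. Crawley-Boevey, On tame algebras and bocses, Proc. London Math. Soc. 56 (1988) 451--483.

\bibitem{CB2} W. Crawley-Boevey, Tame algebras and generic modules, Proc. London Math. Soc. 63 (1991) 241--265.

\bibitem{Du} A. Dugas, Periodic resolutions and self-injective algebras of finite type, J. Pure Appl. Algebra 214 (2010) 990--1000.

\bibitem{En} H. Enomoto, A counterexample to the periodicity conjecture for finite-dimensional algebras, arXiv:2609.09732.

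\bibitem{EHS} K. Erdmann, A. Hajduk, A. Skowyrski, Tame symmetric algebras of period four, arXiv:2304.08414.

\bibitem{ES1} K. Erdmann, A. Skowro\'nski, Weighted surface algebras, J. Algebra 505 (2018) 490--558.

\bibitem{ES2} K. Erdmann, A. Skowro\'nski, Algebras of generalized quaternion type, Adv. Math. 349 (2019) 1036--1116.

\bibitem{ES3} K. Erdmann, A. Skowro\'nski, Weighted surface algebras: General version, J. Algebra 544 (2020) 170--227.

\bibitem{GL} W. Geigle, H. Lenzing, A class of weighted projective curves arising in representation theory of finite dimensional algebras, in: Lecture Notes in Math., vol. 1273, Springer, Berlin, 1987, pp. 265--297.

\bibitem{GSS} E. L. Green, N. Snashall, {\O}. Solberg, The Hochschild cohomology ring of a selfinjective algebra of finite representation type, Proc. Amer. Math. Soc. 131 (2003) 3387--3393.

\bibitem{HPR} D. Happel, U. Preiser, C. M. Ringel, Vinberg's characterization of Dynkin diagrams using subadditive functions with application to DTr-periodic modules, in: Lecture Notes in Math., vol. 832, Springer, Berlin, 1980, pp. 280--294.

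\bibitem{HP} R. Harland, M. Prest, Modules with irrational slope over tubular algebras, Proc. London Math. Soc. 110 (2015) 695--720.

\bibitem{HSS} T. Holm, A. Skowro\'nski, A. Skowyrski, Virtual mutations of weighted surface algebras, arXiv:2006.13075.

\bibitem{Kr} H. Krause, Generic modules over Artin algebras, Proc. London Math. Soc. 76 (1998) 276--306.

\bibitem{Le} H. Lenzing, Nilpotente Elemente in Ringen von endlicher globaler Dimension, Math. Z. 108 (1969) 313--324.

\bibitem{LM} H. Lenzing, H. Meltzer, Sheaves on a weighted projective line of genus one, and representations of a tubular algebra, in: CMS Conf. Proc., vol. 14, Amer. Math. Soc., Providence, RI, 1993, pp. 313--337.

\bibitem{Ri} C. M. Ringel, Algebraically compact modules arising from tubular families: a survey, Algebra Colloq. 11 (2004) 155--172.

\bibitem{SS} A. Skowro\'nski, A. Skowyrski, Generalized weighted surface algebras, arXiv:2106.15218.

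\bibitem{Sk} A. Skowyrski, Periodicity shadows I: A new approach to combinatorics of periodic algebras, arXiv:2411.17381.

\bibitem{St} H. Stichtenoth, Algebraic Function Fields and Codes, second edition, Springer, Berlin, 2009.

\bibitem{Ta} J. Tate, Residues of differentials on curves, Ann. Sci. \'Ecole Norm. Sup. 1 (1968) 149--159.

\end{thebibliography}
\end{document}
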